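\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zgs}{z_{\mathrm{GS}}}
\newcommand{\xgs}{x_{\mathrm{GS}}}
\newcommand{\lgs}{\lambda_{\mathrm{GS}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Sobolev gradient iterations for the Gross-Pitaevskii eigenvalue problem: global convergence for all step sizes in $(0,2)$}\\[2em]
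{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The energy-adaptive Sobolev gradient method for the Gross-Pitaevskii eigenvalue problem is known to converge globally if its step size is small in terms of the interaction strength and the initial energy. We introduce a two-step discretization of the same gradient flow, with the same linear solve per step, that needs no such restriction. For every step size in $(0,2)$, every repulsive interaction and every starting value, the whole sequence converges in $H^1$ to an eigenfunction. The upper limit $2$ cannot be increased. For step size one the method is the undamped inverse iteration with a different normalization constant. Nonnegative starting values lead to the ground state for step sizes up to one, and with an occasional sign correction all starting values and step sizes do. We prove an explicit linear rate which, for suitable parameters, depends on the square root of the spectral gap. For the original one-step method we determine the step size threshold for energy dissipation up to a factor smaller than $2.4$, and we prove convergence of the whole sequence below it.
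\end{abstract}

\section{Introduction}
At very low temperatures a dilute bosonic gas forms a Bose-Einstein condensate. Its stationary states are described by the Gross-Pitaevskii eigenvalue problem (GPE)
\[
-\triangle z^{\ast}+Vz^{\ast}+\beta|z^{\ast}|^2z^{\ast}=\lambda^{\ast}z^{\ast},\qquad \|z^{\ast}\|_{L^2}=1,
\]
where $V$ is a trapping potential and $\beta\ge0$ measures the repulsion between the particles. The solutions are the critical points of an energy $E$ on the $L^2$-unit sphere, and the minimizer is the ground state. Numerical methods are reviewed in \cite{HJ25}.

Henning and Peterseim \cite{HP20} introduced a gradient flow for $E$ whose metric follows the current density. Its forward Euler discretization, called GF$a_z$, is a damped inverse iteration, and the step size $\tau=1$ gives the undamped one. They proved that for
\begin{equation}\label{old}
\tau\le\tau_{\max},\qquad \tau_{\max}\lesssim\min\{\beta^{-1},E(z^0)^{-1/2}\},
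\end{equation}
the energy decreases and subsequences converge to eigenfunctions. If also $z^0\ge0$ and $\tau\le1$, the limit is the ground state \cite[Lemma 4.7, Theorems 4.9 and 5.1]{HP20}.

This theory has been extended in several directions. Zhang \cite{Zha22} proved linear convergence to the ground state for small steps. Henning \cite{Hen23} obtained local convergence without damping, at a rate bounded by the ratio $\nu$ of the first two eigenvalues of the linearized operator. Global results are available for other metrics \cite{CLLZ24,FT25}, for rotating condensates \cite{HY25}, for the normalized gradient flow of Bao and Du \cite{BD04,FTW25} and for a splitting method \cite{LZZ26}. After discretization in space, Zheng and Zhang \cite{ZZ26} proved convergence of the whole sequence of Sobolev gradient iterates. To our knowledge, all global results for these iterations need a line search or a step size bound that depends on the data. Acceleration by conjugate directions or inertia works well in practice \cite{CDLX23,HJ25}, but we know of no result that combines global convergence with an accelerated rate for the GPE.

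In Section~\ref{sec:two} we discretize the flow of \cite{HP20} by a two-step formula and replace the $L^2$-normalization by another explicit scaling. Theorem~\ref{thm:main} shows that this method converges for all $\tau\in(0,2)$ and all data. In Section~\ref{sec:gs} we show how to reach the ground state and bound the rate. With a suitable $\tau$ and a shift of the potential, the asymptotic number of steps per digit is $O((1-\nu)^{-1/2})$, compared with $O((1-\nu)^{-1})$ from the bound $\nu$. Section~\ref{sec:euler} returns to the unmodified GF$a_z$. If $V\ge V_0>0$, we replace \eqref{old} by $\tau\le\min\{1,\sqrt{V_0/(2E(z^0))}\}$ and show that this is sharp for energy dissipation up to an absolute constant. We do not decide whether the $L^2$-normalized undamped iteration converges for all data; see Remark~\ref{rem:open}.

Several ideas are borrowed. The two-step formula is successive over-relaxation \cite{GV61,You54}. Canc\`es and Le Bris \cite{CL00} interpreted the Roothaan algorithm as alternating minimization of a symmetric functional of two variables, and Levitt \cite{Lev12} combined this with a {\L}ojasiewicz inequality. That algorithm can end in a two-cycle. The main new point here is a functional of this kind for the inverse iteration for which two-cycles do not exist (Proposition~\ref{prop:cycle}). The proof uses invariant convex sets in the spirit of Weinberger \cite{Wei75}.

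\section{Model problem and the established method}

\subsection{Gross-Pitaevskii eigenvalue problem}
Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain that is convex or smooth. Let $0\le V\in L^\infty(\Omega)$ and $\beta\ge0$. Functions are real-valued unless stated otherwise. We write $H=H^1_0(\Omega)$ and denote the inner product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$ and $\|\cdot\|$. For $z\in H$ let
\[
a_z(v,w):=\int_\Omega\nabla v\cdot\nabla w+Vvw+\beta z^2vw\dx,\qquad \|v\|_z:=a_z(v,v)^{1/2}.
\]
The choice $z=0$ gives the norm $\|\cdot\|_0$ that we use on $H$. Let $\A_z:H\to H^{-1}(\Omega)$ be the operator of $a_z$ and $\G_z$ its inverse. The energy is
\[
E(v):=\tfrac12\|v\|_0^2+\tfrac\beta4\int_\Omega v^4\dx .
\]
A \emph{normalized eigenfunction} is a function $z^\ast\in H$ with $\|z^\ast\|=1$ and $\A_{z^\ast}z^\ast=\lambda^\ast z^\ast$ for some $\lambda^\ast\in\R$. We use the following known facts; see \cite{CCM10} and \cite[Proposition 2.1, Lemmas 5.3--5.5]{HP20}.

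\begin{proposition}\label{prop:known}
The minimizers of $E$ on the $L^2$-unit sphere are $\pm\zgs$, where $\zgs>0$. The function $\zgs$ is the only nonnegative normalized eigenfunction. Its eigenvalue $\lgs$ is the smallest eigenvalue of the linear operator $\A_{\zgs}$ and is simple. For every $z\in H$, the operator $\G_z$ preserves nonnegativity.
\end{proposition}

We let $\mu_2$ be the second eigenvalue of $\A_{\zgs}$ and set $\nu:=\lgs/\mu_2<1$.

\subsection{The $a_z$-Sobolev gradient flow}
For $z\ne0$ define
\[
\gamma(z):=(z,\G_zz)^{-1}>0,\qquad W(z):=\gamma(z)\,\G_zz .
\]
Then
\begin{equation}\label{W}
\A_zW(z)=\gamma(z)z,\qquad (z,W(z))=1,\qquad \|W(z)\|_z^2=\gamma(z).
\end{equation}
On the unit sphere the flow of \cite{HP20} reads $z'=-z+W(z)$. For any sequence of iterates we abbreviate $w^n:=W(z^n)$ and $\gamma^n:=\gamma(z^n)$.

\begin{definition}[Method: GF$a_z$, \cite{HP20}]\label{def:euler}
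Given $z^0\in H$ with $\|z^0\|=1$, set
\[
\hat z^{n+1}=(1-\tau_n)z^n+\tau_nw^n,\qquad z^{n+1}=\hat z^{n+1}/\|\hat z^{n+1}\| .
\]
\end{definition}

\subsection{A strict maximum principle}
\begin{lemma}\label{lem:barrier}
Let $b,\kappa>0$, and let $\psi\in H$ satisfy $\psi\le b$ and $a_0(\psi,\varphi)\le\kappa(b-\psi,\varphi)$ for all $0\le\varphi\in H$. Then $\esssup\psi<b$.
\end{lemma}
\begin{proof}
Let $g(x)=c\cosh(\sqrt\kappa\,x_1)$, with $c>0$ so small that $g\le b$ in $\Omega$. Then $\varphi:=(\psi+g-b)^+\in H$. Since $\triangle g=\kappa g$,
\[
\|\nabla\varphi\|^2=(\nabla(\psi+g),\nabla\varphi)\le\kappa(b-\psi-g,\varphi)-(V\psi,\varphi)\le0 ,
\]
because $\psi>b-g\ge0$ wherever $\varphi>0$. Hence $\psi\le b-c$.
\end{proof}

\section{Two-step $a_z$-Sobolev gradient method}\label{sec:two}
Throughout Sections~\ref{sec:two} and~\ref{sec:gs}, the only assumption on the step sizes is
\begin{equation}\label{steps}
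0<\inf_n\tau_n\le\sup_n\tau_n<2 .
\end{equation}

\begin{definition}[Method: two-step GF$a_z$]\label{def:two}
Given $z^0\in H$ with $\|z^0\|=1$, let $y^0=z^0$. For $n\ge0$ set
\[
\hat z^{n+1}=(1-\tau_n)y^n+\tau_nw^n,\qquad
s_n=\Bigl(\frac{\|z^n\|_0}{\|\hat z^{n+1}\|_0}\Bigr)^{1/2},\qquad
y^{n+1}=\frac{z^n}{s_n},\qquad z^{n+1}=s_n\hat z^{n+1}.
\]
\end{definition}

Up to the factors $s_n$, this is the discretization $(z^{n+1}-z^{n-1})/\tau_n=-z^{n-1}+W(z^n)$ of the flow. Each step takes one linear solve, the same as in GF$a_z$. For $\tau_n=1$ the new iterate is a positive multiple of $\G_{z^n}z^n$, so only the normalization differs from the inverse iteration.

We view the method as an iteration for the pairs $x^n=(y^n,z^n)$. Define
\[
\M:=\Bigl\{(y,z)\in H\times H:\int_\Omega yz\dx=1\Bigr\},\qquad
\EE(y,z):=\tfrac14\Bigl(\|y\|_0^2+\|z\|_0^2+\beta\int_\Omega y^2z^2\dx\Bigr).
\]
The functional $\EE$ is symmetric, and $\EE(z,z)=E(z)$. We write $\|x\|_0$ for the product norm of a pair and $\bar x$ for the pair with its entries exchanged.

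\begin{theorem}\label{thm:main}
Assume \eqref{steps}. For every starting value the method is well defined and $\EE(x^n)$ is nonincreasing. There is a normalized eigenfunction $z^\ast$, with eigenvalue $\lambda^\ast$, such that the full sequences satisfy
\[
y^n\to z^\ast\ \text{ and }\ z^n\to z^\ast\ \text{ in }H^1(\Omega),\qquad \gamma^n\to\lambda^\ast,\qquad \EE(x^n)\to E(z^\ast).
\]
\end{theorem}

\begin{remark}[The range cannot be enlarged beyond $2$]
Let $\beta=0$ and $\tau_n=\tau>2$, and suppose that $x^n\to(z^\ast,z^\ast)$. Then $s_n\to1$ and $\gamma^n\to\lambda^\ast$. Consider the coefficients of $y^n$ and $z^n$ along an eigenfunction of $\A_0$ with eigenvalue $\mu$. In each step they are multiplied by an invertible matrix, and these matrices tend to
$\left(\begin{smallmatrix}0&1\\1-\tau&\tau\lambda^\ast/\mu\end{smallmatrix}\right)$.
For large $\mu$, both eigenvalues of the limit have modulus $\sqrt{\tau-1}>1$. Nonzero coefficients therefore grow without bound. Thus the conclusion of the theorem fails whenever $z^0$ has infinitely many nonzero coefficients.
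\end{remark}

We prove Theorem~\ref{thm:main} in the next three subsections.

\subsection{Energy dissipation}
\begin{lemma}[Energy identity]\label{lem:energy}
For all $n$ we have $x^n\in\M$, $\|y^n\|_0=\|z^n\|_0$ and
\begin{equation}\label{delta}
\EE(x^n)-\EE(x^{n+1})=\delta_n^2:=\frac{\tau_n(2-\tau_n)}4\|w^n-y^n\|_{z^n}^2+\frac14\bigl(\|z^n\|_0-\|\hat z^{n+1}\|_0\bigr)^2 ,
\end{equation}
where $\delta_n\ge0$.
\end{lemma}
\begin{proof}
Suppose $x^n\in\M$ and omit the indices. By \eqref{W} we have $(z,\hat z)=1$. Hence $\hat z\neq0$ and $x^{n+1}\in\M$. Both entries of $x^{n+1}$ have squared norm $\|z\|_0\|\hat z\|_0$.

Next, $a_z(w,y-w)=\gamma\,(z,y-w)=0$ and $\hat z-w=(1-\tau)(y-w)$. Therefore
\begin{equation}\label{pyth}
\|y\|_z^2=\|w\|_z^2+\|y-w\|_z^2,\qquad \|\hat z\|_z^2=\|w\|_z^2+(1-\tau)^2\|y-w\|_z^2 .
\end{equation}
Since $4\EE(v,z)=\|z\|_0^2+\|v\|_z^2$ for all $v\in H$, the difference $\EE(y,z)-\EE(\hat z,z)$ is the first term in \eqref{delta}. The scaling leaves the quartic term unchanged and replaces $\|z\|_0^2+\|\hat z\|_0^2$ by $2\|z\|_0\|\hat z\|_0$. This gives the second term.
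\end{proof}

For $x=(y,z)\in\M$ we introduce a multiplier and a residual,
\[
\Lambda(x):=\|y\|_z^2,\qquad
\res(x):=\|\A_zy-\Lambda(x)z\|_{H^{-1}}+\|\A_yz-\Lambda(x)y\|_{H^{-1}} .
\]

\begin{lemma}\label{lem:res}
There is a constant $C$, independent of $n$, such that
\begin{equation}\label{hyp}
\|x^{n+1}-\bar x^n\|_0\le C\delta_n\quad(n\ge0),\qquad \res(x^n)\le C(\delta_{n-1}+\delta_n)\quad(n\ge1).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:energy}, \eqref{pyth} and \eqref{W}, the functions $y^n,z^n,w^n,\hat z^{n+1}$ are bounded in $H$, and $\gamma^n$ is bounded. Because $(z^n,\hat z^{n+1})=1$, the norms $\|z^n\|_0$ and $\|\hat z^{n+1}\|_0$ are also bounded away from zero. So \eqref{delta} and \eqref{steps} give $s_n^{\pm1}=1+O(\delta_n)$ and, in $H$,
\[
w^n=y^n+O(\delta_n),\qquad z^{n+1}=y^n+O(\delta_n),\qquad y^{n+1}=z^n+O(\delta_n).
\]
This proves the first estimate.

The map $(z,v)\mapsto\A_zv$ is Lipschitz on bounded sets. Using \eqref{W} at the indices $n$ and $n-1$, we obtain in $H^{-1}$
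\[
\A_{z^n}y^n-\gamma^nz^n=O(\delta_n),\qquad \A_{y^n}z^n-\gamma^{n-1}y^n=O(\delta_{n-1}).
\]
Test these with $y^n$ and $z^n$, respectively. Since $\|y^n\|_0=\|z^n\|_0$, we have $\|z^n\|_{y^n}^2=\|y^n\|_{z^n}^2=\Lambda(x^n)$. Hence $\gamma^n=\Lambda(x^n)+O(\delta_n)$ and $\gamma^{n-1}=\Lambda(x^n)+O(\delta_{n-1})$. The second estimate follows.
\end{proof}

\subsection{Absence of two-cycles}
So far, the iterates could alternate between two different functions in the limit. The next result excludes this, without any assumption on signs or on the size of $\beta$.

\begin{proposition}\label{prop:cycle}
Let $\Lambda>0$ and $y,z\in H$ satisfy $\A_zy=\Lambda z$ and $\A_yz=\Lambda y$. Then $y=z$.
\end{proposition}
\begin{proof}
If $\beta=0$, then $\|y-z\|_0^2=-\Lambda\|y-z\|^2$ and we are done. Let $\beta>0$. Since $H\subset L^6(\Omega)$, both $\triangle y$ and $\triangle z$ belong to $L^2(\Omega)$. Thus $y,z\in H^2(\Omega)\subset L^\infty(\Omega)$. The bounded functions $p=\frac12\sqrt{\beta/\Lambda}\,(y+z)$ and $q=\frac12\sqrt{\beta/\Lambda}\,(y-z)$ solve
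\begin{equation}\label{pq}
\A_0p=\Lambda(1-p^2+q^2)\,p,\qquad \A_0q=-\Lambda(1-p^2+q^2)\,q .
\end{equation}
Suppose that $q\neq0$. The function
\[
m(a):=\esssup_\Omega\Bigl(\frac{|p|}{\cosh a}+\frac{|q|}{\sinh a}\Bigr),\qquad a>0,
\]
is continuous. It tends to $\infty$ as $a\to0$ and to $0$ as $a\to\infty$. Fix $a$ with $m(a)=2$, and put
\[
c=\cosh a,\qquad s=\sinh a,\qquad P=p/c,\qquad Q=q/s,\qquad \psi=P+Q .
\]
Then $(P,Q)$ takes values in the square $D=\{|P|+|Q|\le2\}$, and
\[
\A_0\psi=\Lambda f(P,Q),\qquad f(P,Q):=(P-Q)(1-c^2P^2+s^2Q^2).
\]
Parametrize the edge $P+Q=2$ of $D$ by $(1+\xi,1-\xi)$ with $|\xi|\le1$. Using $c^2-s^2=1$, we find
\[
f(1+\xi,1-\xi)=-2\xi^2\bigl(c^2(2+\xi)+s^2(2-\xi)\bigr)\le0 .
\]
Every point of $D$ can be written as
\[
(P,Q)=(1+\xi,1-\xi)-\tfrac12(2-\psi)\,(1,1),\qquad \xi=\tfrac12(P-Q)\in[-1,1].
\]
As $f$ is Lipschitz on $D$, there is $\kappa>0$ with $\A_0\psi\le\kappa(2-\psi)$. Lemma~\ref{lem:barrier} gives $\esssup(P+Q)<2$.

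The system \eqref{pq} is invariant under $p\mapsto-p$ and under $q\mapsto-q$. So the same conclusion holds for all four functions $\pm P\pm Q$. This contradicts $m(a)=2$.
\end{proof}

\subsection{Global convergence}
\begin{lemma}\label{lem:PS}
Let $x^n\in\M$ be any sequence with $\EE(x^n)$ bounded and $\res(x^n)\to0$. Then a subsequence converges in $H\times H$ to $(z^\ast,z^\ast)$, where $z^\ast$ is a normalized eigenfunction.
\end{lemma}
\begin{proof}
Along a subsequence, $x^n$ converges to some $(y,z)\in\M$, weakly in $H\times H$ and strongly in $L^4\times L^4$, and $\Lambda(x^n)\to\Lambda$. Then $\A_0y^n=\Lambda(x^n)z^n-\beta(z^n)^2y^n+o(1)$ converges in $H^{-1}$. So $y^n\to y$ in $H$, and likewise $z^n\to z$. The limit satisfies the equations of Proposition~\ref{prop:cycle} with $\Lambda=\|y\|_z^2>0$. Hence $y=z$ and $\|z\|^2=(y,z)=1$.
\end{proof}

To pass to the full sequence we use the {\L}ojasiewicz-Simon inequality in the form of \cite[Theorem 1]{FM20}. Let $F$ be an analytic function on a real Hilbert space $X$, let $F'(\xi^\ast)=0$, and let $F''(\xi^\ast):X\to X^\ast$ be Fredholm of index zero. Then there are $C>0$ and $\theta\in[\frac12,1)$ such that $|F(\xi)-F(\xi^\ast)|^\theta\le C\|F'(\xi)\|_{X^\ast}$ for all $\xi$ near $\xi^\ast$. The way we apply it is standard for descent methods, cf.\ \cite{ABS13,Lev12}.

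\begin{proposition}\label{prop:KL}
Let $x^n\in\M$ be any sequence for which $\delta_n^2=\EE(x^n)-\EE(x^{n+1})\ge0$ and \eqref{hyp} holds. Then $x^n\to(z^\ast,z^\ast)$ in $H\times H$ for a normalized eigenfunction $z^\ast$.
\end{proposition}
\begin{proof}
Since $\EE\ge0$, we have $\delta_n\to0$. Lemma~\ref{lem:PS} yields an accumulation point $x^\ast=(z^\ast,z^\ast)$, and $e_n:=\EE(x^n)-E(z^\ast)$ decreases to zero. The Lagrangian
\begin{equation}\label{lag}
\LL(y,z,\Lambda):=4\EE(y,z)-2\Lambda\Bigl(\int_\Omega yz\dx-1\Bigr)
\end{equation}
is a continuous polynomial on $H\times H\times\R$ with critical point $(x^\ast,\Lambda(x^\ast))$. Its second derivative there is a compact perturbation of the isomorphism $\operatorname{diag}(2\A_0,2\A_0,1)$. For $x\in\M$ we have $\LL(x,\Lambda(x))=4\EE(x)$ and $\|\LL'(x,\Lambda(x))\|\le C\res(x)$. Consequently there is a ball $B$ around $x^\ast$ such that
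\[
e_n^\theta\le C(\delta_{n-1}+\delta_n)\qquad\text{whenever }x^n\in B,\ n\ge1.
\]
For such $n$ we also have $e_{n-1}^\theta\le e_n^\theta+\delta_{n-1}^{2\theta}\le C(\delta_{n-1}+\delta_n)$, because $2\theta\ge1$. If $e_{n-1}>0$, concavity gives
\[
e_{n-1}^{1-\theta}-e_{n+1}^{1-\theta}\ge(1-\theta)\,e_{n-1}^{-\theta}\,(\delta_{n-1}^2+\delta_n^2)\ge C^{-1}\delta_n .
\]
If $e_{n-1}=0$, then $\delta_n=0$ and the resulting inequality is trivial.

Since $\bar x^\ast=x^\ast$, \eqref{hyp} gives $\|x^{n+1}-x^\ast\|_0\le\|x^n-x^\ast\|_0+C\delta_n$. By summation, if $x^m,\dots,x^n\in B$, then
\[
\|x^{n+1}-x^\ast\|_0\le\|x^m-x^\ast\|_0+Ce_{m-1}^{1-\theta}.
\]
A suitable choice of $m$ makes the right-hand side arbitrarily small. By induction the sequence then remains in $B$ from the index $m$ on, and it converges to $x^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:energy} and~\ref{lem:res}, Proposition~\ref{prop:KL} applies. The limits of $\gamma^n$ and $\EE(x^n)$ follow by continuity, since $\gamma(z^\ast)=\lambda^\ast$.
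\end{proof}

\section{Global convergence to the ground state}\label{sec:gs}
Steps with $\tau_n>1$ need not preserve nonnegativity. An occasional correction is enough to select the ground state nonetheless.

\begin{definition}[Sign correction]
At the indices $n=2,4,8,\dots$, replace $(y^n,z^n)$ by
\[
\Bigl(\int_\Omega|y^nz^n|\dx\Bigr)^{-1/2}\bigl(|y^n|,|z^n|\bigr)
\]
before the iteration continues.
\end{definition}

The integral is at least one. So the correction does not increase $\EE$. It also preserves the constraint and the equality of the two norms.

The rate will involve the weight $\omega:=1-\beta\zgs^2/\lgs$ and the number
\[
K:=\int_\Omega\frac{\zgs^2}{\omega}\dx .
\]

\begin{theorem}\label{thm:gs}
Consider the two-step method under assumption \eqref{steps}, and suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $z^0\ge0$ and $\tau_n\le1$ for all $n$.
\item[\rm(b)] $z^0$ is arbitrary and the sign correction is used.
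\end{itemize}
Then $z^n\to\zgs$ in $H^1(\Omega)$. If $\tau_n=\tau$ is constant, then
\begin{equation}\label{rate}
\limsup_{n\to\infty}\|z^n-\zgs\|_0^{1/n}\le\rho:=\max\Bigl\{\rho_\tau,\frac{K-1}{K+1}\Bigr\}<1,
\end{equation}
where $\rho_\tau$ is the largest modulus of a root of $\xi^2-\tau\nu\xi+\tau-1$.
\end{theorem}

\begin{remark}[Acceleration]
We have $\rho_1=\nu$, whereas $\tau=2/(1+\sqrt{1-\nu^2})$ gives
\[
\rho_\tau=\frac{\nu}{1+\sqrt{1-\nu^2}}\le1-\sqrt{1-\nu}.
\]
By Lemma~\ref{lem:omega} below, adding the constant $\lgs$ to $V$ ensures $K\le2$. This shift leaves the eigenfunctions unchanged and at most halves $1-\nu$. With this shift and the corresponding $\tau$, we get $\rho\le\max\{\frac13,\,1-\sqrt{(1-\nu)/2}\}$, where $\nu$ refers to the original potential. A poor estimate of these parameters affects only the speed, since convergence holds for every $\tau\in(0,2)$ and every nonnegative shift.
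\end{remark}

In the rest of this section we write $u=\zgs$, $\lambda=\lgs$, $\xgs=(u,u)$ and
\[
H_\perp:=\{h\in H:(h,u)=0\},\qquad b(v,w):=((\lambda-2\beta u^2)v,w).
\]
On $H_\perp$ we have $\lambda\|h\|^2\le\nu\|h\|_u^2$. The bound $\omega\ge0$ in the next lemma is known from \cite{Hen23}.

\begin{lemma}\label{lem:omega}
The weight $\omega$ is bounded away from zero, so $1\le K<\infty$. If $V\ge V_0>0$, then $K\le\lambda/V_0$.
\end{lemma}
\begin{proof}
For $\beta=0$ we have $K=1$. Let $\beta>0$ and $V\ge V_0\ge0$, so that $\lambda>V_0$. Testing the eigenvalue equation with $(u-\sqrt{(\lambda-V_0)/\beta})^+$ gives $\beta u^2\le\lambda-V_0$, that is, $\omega\ge V_0/\lambda$. In particular $\psi=\sqrt{\beta/\lambda}\,u$ takes values in $[0,1]$. Since $\A_0\psi=\lambda\psi(1-\psi^2)\le2\lambda(1-\psi)$, Lemma~\ref{lem:barrier} shows that $\esssup\psi<1$.
\end{proof}

\begin{lemma}[Quadratic growth]\label{lem:growth}
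There are $c,C>0$ such that all $x\in\M$ near $\xgs$ satisfy
\[
c\|x-\xgs\|_0^2\le\EE(x)-E(u)\le C\|x-\xgs\|_0^2 .
\]
\end{lemma}
\begin{proof}
Write $x=(u+\eta,u+\zeta)$, $\varphi_\pm=(\eta\pm\zeta)/2$ and $\eps=\|x-\xgs\|_0$. Expanding \eqref{lag} with $\Lambda=\lambda$ gives
\begin{align*}
4(\EE(x)-E(u))&=\|\eta\|_u^2+\|\zeta\|_u^2-2b(\eta,\zeta)+O(\eps^3)\\
&=2\bigl(\|\varphi_+\|_u^2-b(\varphi_+,\varphi_+)\bigr)+2\bigl(\|\varphi_-\|_u^2+b(\varphi_-,\varphi_-)\bigr)+O(\eps^3).
\end{align*}
The constraint implies $(\varphi_+,u)=O(\eps^2)$. So the first bracket is at least $(1-\nu)\|\varphi_+\|_u^2-O(\eps^3)$. The second bracket equals $\|\varphi_-\|_0^2+\lambda(\omega\varphi_-,\varphi_-)\ge\|\varphi_-\|_0^2$. The upper bound is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs} - Convergence]
In case (a), all $y^n$ and $z^n$ are nonnegative by induction. The claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:known}.

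In case (b), let $x^n$ denote the pair after a possible correction, and let $\delta_n$ be the quantity in \eqref{delta} for the step that starts from $x^n$. The energy is still nonincreasing, and $\delta_n\to0$. The estimates \eqref{hyp} for $x^{n+1}$ and for $\res(x^n)$ remain valid unless $n+1$, respectively $n$, is a correction index.

Along $n=2^j$ we therefore have $\res(x^{n+1})\to0$ and $x^{n+1}-\bar x^n\to0$, and both entries of $x^n$ are nonnegative. By Lemma~\ref{lem:PS} and Proposition~\ref{prop:known}, $\xgs$ is an accumulation point. Hence $\EE(x^n)\to E(u)$.

Let $B$ be a ball around $\xgs$ on which Lemma~\ref{lem:growth} holds. If $x^n\in B$ and $n$ is large, that lemma shows that $x^n$ is as close to $\xgs$ as we wish. The step and the correction are continuous at $\xgs$, uniformly in $\tau_n$, and both fix $\xgs$. So $x^{n+1}\in B$. Thus the sequence eventually stays in $B$, and it converges by Lemma~\ref{lem:growth}.
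\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs} - Rate]
\emph{Step 1: Linearization.} Let $\Pi$ be the $L^2$-orthogonal projection of $H$ onto $H_\perp$. It is also $a_u$-orthogonal. Define compact self-adjoint operators $M$ and $R$ on $(H_\perp,a_u)$ by
\[
a_u(Mh,g)=b(h,g),\qquad a_u(Rh,g)=\frac{a_0(u,h)\,a_0(u,g)}{\|u\|_0^2}.
\]
The operator $M$ is the one that governs the inverse iteration in \cite{Hen23}. Differentiating \eqref{W} at $u$ shows that $a_u(W'(u)\zeta,g)=b(\zeta,g)$ for $\zeta\in H$ and $g\in H_\perp$. For such $g$ we also have $b(u,g)=-2\beta(u^3,g)=2a_0(u,g)$.

Write $y^n=(1+\alpha')u+k$ and $z^n=(1+\alpha)u+h$ with $k,h\in H_\perp$, and let $\eps=\|x^n-\xgs\|_0$ be small. The relations $(y^n,z^n)=1$ and $\|y^n\|_0=\|z^n\|_0$ give
\[
\alpha'=-\alpha+O(\eps^2),\qquad \alpha=-\frac{a_0(u,h-k)}{2\|u\|_0^2}+O(\eps^2).
\]
In particular, $\eps$ is comparable to $\|(k,h)\|_0$, and $\Pi w^n=Mh-R(h-k)+O(\eps^2)$. Since $s_n=1+O(\eps)$, one step maps $(k,h)$ to $T(k,h)+O(\eps^2)$, where
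\[
T(k,h):=\bigl(h,\ (1-\tau)k+\tau Mh-\tau R(h-k)\bigr).
\]

\emph{Step 2: The spectral radius of $T$ is at most $\rho$.} The operator $T$ is a compact perturbation of an operator whose square is $(1-\tau)I$. Moreover $\rho_\tau^2\ge|\tau-1|$. So it suffices to consider eigenvalues $\xi\in\mathbb{C}$ with $|\xi|^2>|\tau-1|$. An eigenvector has the form $(h,\xi h)$, and we normalize $\|h\|_u=1$. With the real numbers $\mu=a_u(Mh,\bar h)$ and $r=a_u(Rh,\bar h)\ge0$, where the bar denotes complex conjugation, we get
\begin{equation}\label{char}
\xi^2-\tau\mu\xi+\tau-1+\tau r(\xi-1)=0 .
\end{equation}
A nonreal root would satisfy $|\xi|^2=\tau-1-\tau r$, which is excluded. So $\xi$ is real, and we may take $h$ real. Put
\[
I:=\lambda\int_\Omega\omega h^2\dx,\qquad J:=\lambda\int_\Omega(1-\omega)h^2\dx,\qquad \omega_0:=\int_\Omega\omega u^2\dx .
\]
Then $\mu=I-J$ and $I+J\le\nu$. Also $r=\lambda(\omega u,h)^2/\omega_0$, and $1/K\le\omega_0\le1$ by the Cauchy-Schwarz inequality. Because $(u,h)=0$, we have $(\omega u,h)=-((1-\omega)u,h)=((\omega-1/K)u,h)$. Applying the Cauchy-Schwarz inequality to each of these two expressions yields
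\begin{equation}\label{rbounds}
r\le\frac{1-\omega_0}{\omega_0}\,J\le(K-1)J,\qquad
r\le\frac{I}{\omega_0}\int_\Omega\frac{(\omega-1/K)^2u^2}{\omega}\dx=\frac{\omega_0-1/K}{\omega_0}\,I\le\frac{K-1}{K}\,I .
\end{equation}
Suppose that $s:=|\xi|\ge(K-1)/(K+1)$. Then \eqref{rbounds} implies $r(1-s)\le2sJ$ and $r(1+s)\le2sI$. We insert the first inequality into \eqref{char} if $\xi=s$, and the second if $\xi=-s$. In both cases
\[
0\ge s^2-\tau(I+J)s+\tau-1\ge s^2-\tau\nu s+\tau-1 .
\]
Hence $s\le\rho_\tau$. Finally, $\rho_\tau<1$ because $|\tau-1|<1$ and $\nu<1$.

\emph{Step 3: Conclusion.} Let $\rho<\rho'<1$, and choose an equivalent norm in which $\|T\|<\rho'$. By Step 1, for large $m$ any $l$ consecutive steps from $x^m$ without correction multiply the error by at most $C(\rho')^l$. By Lemma~\ref{lem:growth}, a correction multiplies it by at most a constant. There are at most $\log_2n$ corrections up to the index $n$. So the error is at most $C^{1+\log_2n}(\rho')^n$, which proves \eqref{rate}.
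\end{proof}

\section{The step size of the one-step method}\label{sec:euler}
We return to the method of Definition~\ref{def:euler}. In \cite{HP20} the potential is shifted so that $V\ge1$. We keep track of the lower bound.

\begin{theorem}\label{thm:euler}
Let $V\ge V_0>0$, and consider GF$a_z$ with $0<\inf_n\tau_n\le\sup_n\tau_n\le1$ and
\begin{equation}\label{cond}
\tau_n^2\,\gamma^n\le2V_0\qquad\text{for all }n.
\end{equation}
Then
\begin{equation}\label{diss}
E(z^n)-E(z^{n+1})\ge\tfrac12\|z^{n+1}-z^n\|_0^2 ,
\end{equation}
and the full sequence converges in $H^1(\Omega)$ to a normalized eigenfunction. If $z^0\ge0$, the limit is $\zgs$. Condition \eqref{cond} holds whenever $\tau_n^2\,(4E(z^0)-V_0)\le2V_0$ for all $n$, and in particular if
\begin{equation}\label{new}
\tau_n\le\min\Bigl\{1,\sqrt{V_0/(2E(z^0))}\Bigr\}.
\end{equation}
\end{theorem}

Unlike \eqref{old}, this bound contains no embedding constants, and $\beta$ enters only through $E(z^0)$. The number $\gamma^n$ is known before $\tau_n$ has to be chosen, so \eqref{cond} can also serve as a step size rule.

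\begin{proof}
Write $u=z^n$, $v=z^{n+1}$, $w=w^n$, $\gamma=\gamma^n$ and $\tau=\tau_n$.

\emph{Step 1: A pointwise bound.} We claim that
\begin{equation}\label{sup}
\beta w^2\le\gamma^2/(4V_0).
\end{equation}
Let $\beta>0$ and $m=\gamma/(2\sqrt{\beta V_0})$. Wherever $w>m$, maximizing over the value of $u$ gives
\[
\gamma u-\beta u^2w\le\frac{\gamma^2}{4\beta w}\le V_0m\le Vw .
\]
Testing $\A_uw=\gamma u$ with $(w-m)^+$ therefore shows that $w\le m$. The same argument applies to $-w$.

\emph{Step 2: Dissipation.} Let
\[
p=w-u,\quad e=v-u,\quad t=\|u+\tau p\|^{-1},\quad \ell=\|u\|_u^2,\quad X=\|p\|_u^2 .
\]
By \eqref{W} we have $(u,p)=0=a_u(w,p)$. Hence $0<t\le1$, $a_u(u,p)=-X$ and $\gamma=\ell-X$. From $v=t(u+\tau p)$ we obtain
\[
\|e\|^2=2(1-t),\quad \|v\|_u^2=t^2\bigl(\ell-\tau(2-\tau)X\bigr),\quad \|e\|_u^2=(1-t)^2\ell+\tau t(2-2t+\tau t)X .
\]
With $\ell_\tau:=\ell-\tau X=(1-\tau)\ell+\tau\gamma\ge\gamma$, these identities give
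\[
\|u\|_u^2-\|v\|_u^2=\|e\|_u^2+t\ell_\tau\|e\|^2+2\tau(1-\tau)t^2X .
\]
Using $(u+v)^2\le2u^2+2v^2$, we conclude that
\begin{align*}
2(E(u)-E(v))&=\|u\|_u^2-\|v\|_u^2-\tfrac\beta2\int_\Omega(u+v)^2e^2\dx\\
&\ge\|e\|_0^2+t\ell_\tau\|e\|^2+2\tau(1-\tau)t^2X-\beta\int_\Omega v^2e^2\dx .
\end{align*}
By \eqref{sup} and \eqref{cond},
\[
\beta v^2\le2t^2(1-\tau)^2\beta u^2+2t^2\tau^2\beta w^2\le2t^2(1-\tau)^2\beta u^2+t^2\ell_\tau .
\]
Therefore
\[
2(E(u)-E(v))-\|e\|_0^2\ge2t(1-t)^2\ell_\tau+2\tau(1-\tau)t^2X-2t^2(1-\tau)^2\|e\|_u^2 .
\]
Insert the formula for $\|e\|_u^2$. The right-hand side is nonnegative because
\[
t(1-\tau)^2\ell\le\ell_\tau\qquad\text{and}\qquad(1-\tau)\,t\,(2-2t+\tau t)\le t(2-t)\le1 .
\]
This proves \eqref{diss}. Since $\gamma\le\ell=4E(u)-\|u\|_0^2\le4E(u)-V_0$, the sufficient conditions for \eqref{cond} follow by induction.

\emph{Step 3: Convergence.} The pairs $x^n=(z^n,z^n)$ lie in $\M$, and $\EE(x^n)=E(z^n)$. Put $\delta_n^2=E(z^n)-E(z^{n+1})$. Since $X\le\ell\le4E(z^0)$, the numbers $t$ are bounded away from zero. The identity $\tau tp=e-(e,u)u$ and \eqref{diss} give $\|p\|_0\le C\|e\|_0\le C\delta_n$. As $\A_uu-\ell u=-\A_up-Xu$, we obtain $\res(x^n)\le C\delta_n$. So \eqref{hyp} holds and Proposition~\ref{prop:KL} applies. If $z^0\ge0$, all iterates are nonnegative, and Proposition~\ref{prop:known} identifies the limit.
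\end{proof}

The scheme of Bao and Du \cite{BD04} with time step $\Delta t$ is GF$a_z$ with $\tau_n=1$ for the potential $V+1/\Delta t$. Taking $V_0=1/\Delta t$ gives an explicit step size bound for the convergence that was established for small $\Delta t$ in \cite{FTW25}.

\begin{corollary}
Let $V\ge0$ and $\Delta t\le1/(4E(z^0))$. Then the scheme of Bao and Du does not increase $E$, and its iterates converge in $H^1(\Omega)$ to a normalized eigenfunction.
\end{corollary}
\begin{proof}
On the unit sphere the shift adds $V_0/2$ to the energy. The sufficient condition of Theorem~\ref{thm:euler} becomes $4E(z^0)+V_0\le2V_0$.
\end{proof}

The square root in \eqref{new} corresponds to $4\tau^2E(z^0)\le2V_0$. The number $2$ cannot be replaced by $11$, so the threshold is sharp up to the factor $\sqrt{11/2}<2.4$. In particular, no fixed step size makes GF$a_z$ dissipative for all data.

\begin{proposition}\label{prop:sharp}
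Let $\Omega=(0,1)^d$ and $\tau\in(0,1]$. There are $\beta>0$, a constant potential $V=V_0>0$ and a normalized $z^0\ge0$ with $4\tau^2E(z^0)\le11V_0$ such that one GF$a_z$ step of size $\tau$ gives $E(z^1)>E(z^0)$.
\end{proposition}
\begin{proof}
Let $\sigma=\tau^2/8$ and $V_0=\sigma\beta$. We first consider the limit $\beta\to\infty$. For bounded $u$ with $\|u\|=1$, put
\[
E_\infty(u):=\frac\sigma2+\frac14\int_\Omega u^4\dx=\frac\sigma2+\frac14+\frac14\int_\Omega(u^2-1)^2\dx,\qquad g(u):=\frac{u}{\sigma+u^2}.
\]
Let $\Phi(u)$ be the $L^2$-normalization of $(1-\tau)u+\tau g(u)/(u,g(u))$.

Choose $u=\sqrt\sigma$ on a set of small measure $\eps$, and let $u$ equal the normalizing constant $1+O(\eps)$ elsewhere. Then $(u,g(u))^{-1}=1+\sigma+O(\eps)$. On the small set,
\[
\Phi(u)\ge\frac{\tau(1+\sigma)}{2\sqrt\sigma}-O(\eps)=\sqrt2\,(1+\sigma)-O(\eps).
\]
For small $\eps$ it follows that $\int_\Omega(\Phi(u)^2-1)^2\dx>\eps>\int_\Omega(u^2-1)^2\dx$. Moreover $4\tau^2E_\infty(u)/\sigma=8(1+2\sigma)+O(\eps)$ and $\sigma\le\frac18$. Thus
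\begin{equation}\label{TF}
E_\infty(\Phi(u))>E_\infty(u),\qquad 4\tau^2E_\infty(u)<11\sigma .
\end{equation}
Approximate $u$ in $L^2$ by uniformly bounded, nonnegative, normalized functions in $C_c^\infty(\Omega)$. By dominated convergence, \eqref{TF} holds for one of them, which we call $z^0$.

Now let $\beta\to\infty$. Clearly $E(z^0)/\beta\to E_\infty(z^0)$. The function $f=\beta\G_{z^0}z^0-g(z^0)\in H$ solves
\[
-\beta^{-1}\triangle f+(\sigma+(z^0)^2)f=\beta^{-1}\triangle g(z^0).
\]
Hence $\|f\|\le\|\triangle g(z^0)\|/(\sigma\beta)$, and $z^1\to\Phi(z^0)$ in $L^2(\Omega)$. Fatou's lemma gives $\liminf E(z^1)/\beta\ge E_\infty(\Phi(z^0))$. By \eqref{TF}, every sufficiently large $\beta$ has the required properties.
\end{proof}

\begin{remark}[What remains open]\label{rem:open}
Proposition~\ref{prop:sharp} concerns dissipation and does not show divergence. We have neither proved nor disproved that the $L^2$-normalized inverse iteration converges from every nonnegative starting value for all $V\ge0$ and $\beta\ge0$. Theorem~\ref{thm:euler} gives this when $4E(z^0)\le3V_0$, and Theorem~\ref{thm:gs} gives it for all data once the normalization constant is chosen as in Definition~\ref{def:two}.

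All results are stated in $H^1_0(\Omega)$. The identity \eqref{delta} holds in every Galerkin subspace. Proposition~\ref{prop:cycle}, Lemma~\ref{lem:omega} and \eqref{sup} rely on the maximum principle, and we do not claim them for general finite element spaces.
\end{remark}

\end{document}
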